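# Optimal Expansion of Affine Maps and Solvable Permutation Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded number of affine maps $x\mapsto ax+b$ modulo $n$ cannot define a family of expanders (Klawe), and neither can a bounded number of permutations generating a solvable group of bounded derived length (Lubotzky and Weiss). This paper determines how close such graphs can come to expanding.

For every $k\ge2$, the largest spectral gap of $k$ affine permutations modulo a prime $p$ is shown to be asymptotic to an explicit multiple of $(\log\log p/\log p)^{2/k}$. The constant comes from the first Dirichlet eigenvalue of a ball in $\mathbb R^k$, and almost all $k$-tuples attain it. The largest edge expansion has order $(\log\log p/\log p)^{1/k}$. The case of two maps rests on an irreducibility criterion for perturbed plane curves.

Using cyclic covers, the optimal gap of $k$-generated permutation groups is then determined asymptotically for every derived length $\ell\ge2$. The exact asymptotics of the spectral profile of free solvable groups follow.

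**Keywords:** Expanders, affine maps, Schreier graphs, solvable groups, Faber–Krahn inequality, Newton polygons.

## I. Introduction

Expanders are sparse graphs without small cuts, and they are a basic tool in computation and coding [1]. The first explicit examples, due to Margulis [2] and to Gabber and Galil [3], are defined by a few affine maps of $(\mathbb Z/n\mathbb Z)^2$.

The one-dimensional version of this construction fails. In [4], Klawe proved that a bounded number of maps $x\mapsto ax+b$ modulo $n$ never gives expanders. Eigenvalue estimates for such graphs were later studied in [5]. In [6], Lubotzky and Weiss showed that the obstruction is shared by all solvable groups of bounded derived length. Bounds for Schreier graphs in terms of abelian sections are given in [7].

These theorems leave open the rate at which expansion must decay. For unrestricted permutations, the optimal spectral gap is given by the Alon–Boppana bound, and Friedman [8] proved that random permutations attain it. We establish the corresponding pair of results for affine maps and for solvable groups.

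The closest earlier work concerns infinite groups. Saloff-Coste and Zheng [9] found the return probability of free solvable groups up to constants in the exponent, and they attribute the metabelian case to Erschler. The Følner sets behind these results bound the gap of every finite quotient from above, with an unspecified constant. They give no lower bound, since a finite quotient may have cuts that are absent from the infinite group. We know of no earlier lower bound of matching order for finite affine graphs.

Other questions on affine maps modulo $p$ have sharp answers. Breuillard and Varjú [10] proved cutoff for the $ax+b$ chain, for most parameters and under the Riemann hypothesis for Dedekind zeta functions. Ma, Tang and Xu [11] found when a set of density $1/2$ can be almost invariant under all maps with coefficients of bounded size.

In Section II, the main results are stated. In Section III, the upper bound is proved for all solvable permutation groups. Section IV contains the main arithmetic estimate, and Section V applies it to random affine maps. Higher derived lengths are treated in Section VI. Section VII concludes the paper.

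**Notation:** The integer $k\ge2$ is fixed. We write $e(t)=e^{2\pi it}$, $\log_0n=n$ and $\log_{j+1}n=\log\log_jn$. For $z\in\mathbb F_p$, $\|z\|$ is the distance from $z/p$ to $\mathbb Z$. Functions carry the $\ell^2$ norm of counting measure. For $\alpha\in\mathbb Z^k$, $a^\alpha=\prod_i a_i^{\alpha_i}$, and $\mathbf e_i$ is the $i$th unit vector. "With high probability" means with probability tending to $1$ as $p\to\infty$.

## II. Main Contributions

For permutations $g_1,\dots,g_k$ of a set $X$, let
$$\mathcal E(F)=\frac1{2k}\sum_{i=1}^k\|F\circ g_i-F\|^2 .$$
If $X$ is finite, the Schreier graph with edges $\{x,g_ix\}$ has spectral gap and edge expansion
$$\gamma=\min_{0\ne F\perp 1}\frac{\mathcal E(F)}{\|F\|^2},\qquad h=\min_{0<|A|\le|X|/2}\frac{\sum_i|A\triangle g_iA|}{2k|A|}.$$
Cheeger's inequality states that $h\le\sqrt{2\gamma}$.

Let $\Lambda_k$ be the first Dirichlet eigenvalue of the ball of volume $1$ in $\mathbb R^k$. Put
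$$\mu_k=\frac{\Lambda_k}{2k},\qquad R_\ell(n)=\left(\frac{k\,\log_{\ell-1}n}{(k-1)\log_\ell n}\right)^{1/k}.$$

### A. A Universal Limit: Solvable Groups

**Theorem 1.** Fix $\ell\ge2$. Any $k$ permutations of a finite set of at least $n$ points that generate a solvable group of derived length at most $\ell$ satisfy
$$\gamma\le(\mu_k+o(1))R_\ell(n)^{-2},\qquad h=O(R_\ell(n)^{-1}),$$
uniformly as $n\to\infty$.

The case $\ell=2$ covers affine permutations modulo any integer $n$.

### B. Meeting the Limit: Random Affine Maps

**Theorem 2.** Let $g_i(x)=a_ix+b_i$, $1\le i\le k$, be independent uniform affine permutations of $\mathbb F_p$. Then
$$\gamma\,R_2(p)^2\to\mu_k\quad\text{in probability}.$$
Moreover, there are constants $c,C>0$, depending only on $k$, such that $c\le hR_2(p)\le C$ with high probability.

For example, let $j_0$ be the first zero of the Bessel function $J_0$. Both the best pair and a typical pair of affine permutations modulo $p$ have gap
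$$\left(\frac{\pi j_0^2}{8}+o(1)\right)\frac{\log\log p}{\log p},\qquad \frac{\pi j_0^2}{8}\approx2.271 .$$

### C. Beyond Affine Maps: Every Derived Length

**Theorem 3.** For every $\ell\ge2$, the supremum of $\gamma$ over the tuples in Theorem 1 is $(\mu_k+o(1))R_\ell(n)^{-2}$.

Let $S_\ell$ be the free solvable group of derived length $\ell$ on $k$ generators, acting on itself from the left.

**Corollary 1.** For $\ell\ge2$, as $v\to\infty$,
$$\inf\{\mathcal E(F):F\in\ell^2(S_\ell),\ \|F\|=1,\ |\operatorname{supp}F|\le v\}=(\mu_k+o(1))R_\ell(v)^{-2}.$$

## III. The Upper Bound

In this section, a function with small support and small energy is built on $S_\ell$. The construction is a form of the usual lamplighter construction (see [9]), with the constants tracked.

### A. Transport of Test Functions

For a real function with $\|F\|=1$ we have $\mathcal E(F)=1-\frac1k\sum_i\langle F,F\circ g_i\rangle$. If in addition $X$ is finite and $|\operatorname{supp}F|<|X|$, then subtracting the mean and applying Cauchy–Schwarz gives
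$$\gamma\le\frac{\mathcal E(F)}{1-|\operatorname{supp}F|/|X|}.\tag{1}$$

**Lemma 1.** Let $T_1,\dots,T_k$ be partially defined injections of a set $Y$, and let $\pi:Y\to X$ satisfy $\pi(T_iy)=g_i\pi(y)$ whenever $T_iy$ is defined. Let $\Phi\ge0$ be a finitely supported unit vector on $Y$. Then there is a unit vector $F\ge0$ on $X$ with $|\operatorname{supp}F|\le|\operatorname{supp}\Phi|$ and
$$\mathcal E(F)\le1-\frac1k\sum_i\sum_y\Phi(y)\Phi(T_iy).$$

*Proof.* Put $F(x)^2=\sum_{\pi(y)=x}\Phi(y)^2$. The map $T_i$ injects part of the fibre over $x$ into the fibre over $g_ix$. By Cauchy–Schwarz, $F(x)F(g_ix)\ge\sum_{\pi(y)=x}\Phi(y)\Phi(T_iy)$. Sum over $x$ and $i$. ∎

Let $\sigma_H$ be the unit vector on $\mathbb Z$ that is proportional to $\sin(\pi j/(H+1))$ for $1\le j\le H$ and vanishes elsewhere. It satisfies
$$\rho_H:=\sum_j\sigma_H(j)\sigma_H(j+1)=\cos\frac{\pi}{H+1}\ge1-\frac{\pi^2}{2H^2}.\tag{2}$$

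**Lemma 2.** Let $\Gamma=\langle g_1,\dots,g_k\rangle$ have an abelian normal subgroup $N$. Let $\varphi\ge0$ be a unit vector on $\Gamma/N$ with finite support $\Omega$. For every integer $H\ge1$ there is a unit vector $F\ge0$ on $\Gamma$ with
$$\mathcal E(F)\le\mathcal E(\varphi)+\frac{\pi^2}{2H^2},\qquad|\operatorname{supp}F|\le|\Omega|H^r.$$
Here $r\le k|\Omega|$, and $r\le(k-1)|\Omega|+1$ if $\Omega$ is connected.

*Proof.* Consider the edges $(u,i)$ with $u,g_iu\in\Omega$. Choose a spanning forest, and let $r$ be the number of edges outside it. Choose lifts $w_u\in\Gamma$ with $g_iw_u=w_{g_iu}$ along the forest. For every other edge $d=(u,i)$, write $g_iw_u=w_{g_iu}\nu_d$ with $\nu_d\in N$.

On $Y=\Omega\times\mathbb Z^r$, put
$$\pi(u,z)=w_u\prod_d\nu_d^{z_d},\qquad\Phi(u,z)=\varphi(u)\prod_d\sigma_H(z_d).$$
When $g_iu\in\Omega$, let $T_i$ replace $u$ by $g_iu$ and, if $d=(u,i)$ is outside the forest, increase $z_d$ by one. Since $N$ is abelian, Lemma 1 applies. It gives $\mathcal E(F)\le1-\rho_H(1-\mathcal E(\varphi))\le\mathcal E(\varphi)+1-\rho_H$. ∎

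### B. Proof of Theorem 1

Fix $\varepsilon\in(0,1)$, and put $R=R_\ell(n)$ and $H=\lceil R\log R\rceil$. By the definition of $R$,
$$(k-1)R^k\log H=(1+o(1))\log_{\ell-1}n.\tag{3}$$

On $S_1=\mathbb Z^k$, sample the first Dirichlet eigenfunction of the centred ball of volume $(1-\varepsilon)R^k$, and normalize it. Its support is connected and has size $N_1=(1-\varepsilon+o(1))R^k$. By Riemann sums, its energy is $((1-\varepsilon)^{-2/k}\mu_k+o(1))R^{-2}$.

Apply Lemma 2 successively to the extensions $S_{j+1}\to S_j$, and let $N_j$ be the support size on $S_j$. The total increase in energy is $o(R^{-2})$. By (3),
$$N_2\le(\log_{\ell-2}n)^{1-\varepsilon+o(1)}.$$
Suppose that $2\le j<\ell$ and $N_j\le(\log_{\ell-j}n)^{1-\varepsilon/2}$. Then $\log N_{j+1}=O(N_j\log R)=o(\log_{\ell-j}n)$, so $N_{j+1}\le(\log_{\ell-j-1}n)^{o(1)}$. By induction, $N_\ell=o(n)$.

A tuple as in Theorem 1 defines an action of $S_\ell$. Transport the function along an orbit map by Lemma 1, apply (1), and let $\varepsilon\to0$. The bound on $h$ follows from Cheeger's inequality. ∎

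## IV. Resonant Frequencies

In this section and the next, the maps are random as in Theorem 2. Put
$$R=R_2(p),\qquad V=R^k,\qquad\delta=\frac{\log R}{R},\qquad H=\left\lfloor\frac{R}{(\log R)^2}\right\rfloor .$$
The following estimates will be used repeatedly:
$$H^{(k-1)V}=p^{1+o(1)},\qquad 2^{O(V)}=p^{o(1)},\qquad H\delta\to0.\tag{4}$$

### A. The Main Estimate

The commutator $g_1g_ig_1^{-1}g_i^{-1}$ is the translation by
$$c_i=(a_1-1)b_i-(a_i-1)b_1,\qquad 2\le i\le k.$$
Given $a=(a_1,\dots,a_k)$ with $a_1\ne1$, the $c_i$ are independent and uniform.

For constants $M\ge1$ and $K\in\mathbb N$, let $m=\lceil MR/K\rceil$, $L=Km$ and $B=\{0,\dots,L-1\}^k$. For large $p$ we have $MR\le L\le2MR$. Divide $B$ into $K^k$ cubes of side $m$, called *cells*.

**Definition 1.** A frequency $\eta\in\mathbb F_p^*$ is *resonant* if $\|\eta c_i\|\le\delta$ for all $2\le i\le k$. Given $\xi\in\mathbb F_p^*$, a site $\alpha\in B$ is *resonant* if $\xi a^\alpha$ is. A cell is *$\theta$-full* if at least $(1-\theta)m^k$ of its sites are resonant.

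**Theorem 4.** For every $\varepsilon\in(0,1)$ and $M\ge1$ there are $\theta\in(0,1)$ and $K_0$ with the following property. For each fixed $K\ge K_0$, with high probability, the $\theta$-full cells contain at most $(1+\varepsilon)V$ sites in total, simultaneously for all $\xi\ne0$.

The proof counts coincidences among sums $\sum_\alpha u_\alpha a^\alpha$ with small integer coefficients. Sums of this kind, in which generic numbers serve as independent directions, are the constellations of real interference alignment [12]; monomial directions are used in [13].

Let $u$ be the difference of two independent uniform elements of $\{0,\dots,H-1\}$, so that $\Pr(u=0)=1/H$. Put
$$\kappa(z)=\mathbb E\,e(uz/p)=\Big|\frac1H\sum_{j=0}^{H-1}e(jz/p)\Big|^2\ge0 .$$
By (4), for every fixed $q$ and all large $p$,
$$\|z\|\le q\delta\ \Longrightarrow\ \kappa(z)\ge\tfrac12.\tag{5}$$
We also use the Schwartz–Zippel lemma: a nonzero polynomial of degree $d$ vanishes on at most a fraction $d/(p-1)$ of $(\mathbb F_p^*)^k$.

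### B. Three or More Maps

Let $k\ge3$, $\theta=\varepsilon/8$ and $N=\lceil(1+\varepsilon/2)V\rceil$. It suffices to show that, with high probability, no $\xi$ has $N$ resonant sites.

For $S\subset B$ with $|S|=N$, let $u_\alpha$, $\alpha\in S$, be independent copies of $u$, and put
$$r_S(a)=\Pr\Big(\sum_{\alpha\in S}u_\alpha a^\alpha=0\text{ and some }u_\alpha\ne0\Big).$$
Then $\mathbb E_a\,r_S\le kL/(p-1)$, and there are $p^{o(1)}$ sets $S$. By Markov's inequality, with high probability $a_1\ne1$ and $r_S(a)\le p^{-3/4}$ for all $S$. Fix such an $a$.

For uniform $y\in\mathbb F_p$, (5) and orthogonality give
$$\Pr(\|ya^\alpha\|\le\delta\text{ for all }\alpha\in S)\le2^N\,\mathbb E_y\prod_{\alpha\in S}\kappa(ya^\alpha)=2^N(H^{-N}+r_S(a)).$$
For fixed $\xi\neq0$, the elements $\xi c_2,\dots,\xi c_k$ are independent and uniform. A union bound over $\xi$ and $S$ therefore bounds the failure probability by
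$$p^{1+o(1)}(H^{-N}+p^{-3/4})^{k-1}\le p^{-\varepsilon/2+o(1)}+p^{-1/2+o(1)}.$$
This proves Theorem 4 for $k\ge3$.

### C. Two Maps: An Irreducibility Criterion

For $k=2$ there is only one commutator, and the preceding union bound fails. We need the probability of a coincidence to be $(1+p^{-\Omega(1)})/p$, which requires control of the components of a plane curve. We obtain it by prescribing the boundary of the Newton polygon. The use of indecomposable polygons is due to Ostrowski and Gao [14]. The lemma below allows the polygon to be perturbed by a small summand.

**Definition 2.** An *$s$-frame* is a convex lattice polygon $\Pi$, with vertices $v_1,\dots,v_q$ in counterclockwise order, whose edge vectors $E_j=v_{j+1}-v_j$ satisfy:

1. every $E_j$ is primitive;
2. every nonempty proper subset of the edges has a sum of supremum norm greater than $4s$.

Its *core* is the set of lattice points $\alpha$ such that $\alpha-[0,s]^2$ lies in the interior of $\Pi$. Its *polynomial* is $G=\sum_jt^{v_j}$, where $t=(t_1,t_2)$.

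**Lemma 3.** Let $C\ne0$ and $I$ be polynomials over $\mathbb F_p$, supported in $\{0,\dots,s-1\}^2$ and in the core of an $s$-frame, respectively. Then $P=CG+I$ has an absolutely irreducible factor $Q_0$, defined over $\mathbb F_p$, such that every other irreducible factor of $P$ in $\overline{\mathbb F}_p[t_1^{\pm1},t_2^{\pm1}]$ divides $C$.

*Proof.* Write $\mathcal N(\cdot)$ for the Newton polygon. By Ostrowski's theorem, the Newton polygon of a product is the Minkowski sum of those of its factors. The support of $I$ lies in the interior of $\mathcal N(C)+\Pi$, so $\mathcal N(P)=\mathcal N(C)+\Pi$.

Under Minkowski addition, edge vectors with the same direction add. (A segment is regarded as having two opposite edges.) The edges of $\mathcal N(C)$ have total supremum-norm length at most $4s$. Each $E_j$ is primitive and longer than $4s$, so no edge of $\mathcal N(C)$ has its direction. Hence $E_j$ is a primitive edge of $\mathcal N(P)$, and its direction occurs in exactly one irreducible factor of $P$, counted with multiplicity.

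The edges of each factor sum to zero, and those other than the $E_j$ have total length at most $4s$. By the second frame condition, each factor receives all the $E_j$ or none. Let $Q_0$ be the factor that receives all of them. It is fixed by Frobenius up to a unit, so it can be taken over $\mathbb F_p$.

Let $Q$ be another factor, and let $\mathcal X$ be the smooth projective model of the curve $Q=0$ in the torus. For $x\in\mathcal X$, put $w=(\operatorname{ord}_xt_1,\operatorname{ord}_xt_2)$. If $w=0$, then $\operatorname{ord}_xC\ge0$.

Suppose that $w\ne0$. Since $Q$ vanishes on $\mathcal X$, the minimum of $\langle w,\cdot\rangle$ on $\mathcal N(Q)$ is attained along an edge. That edge does not have the direction of any $E_j$. The minimum on $\Pi$ is therefore attained at a single vertex, and
$$\operatorname{ord}_xG=\min_{\Pi}\langle w,\cdot\rangle<\operatorname{ord}_xI .$$
As $CG=-I$ on $\mathcal X$, we get $\operatorname{ord}_xC>0$.

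Some point has $w\ne0$, because $t_1$ or $t_2$ is nonconstant on $\mathcal X$. Thus $C$ has a zero and no pole on $\mathcal X$. It vanishes identically there, and so $Q\mid C$. ∎

From now on, $s=\lfloor m/2\rfloor$.

**Lemma 4.** Given $\varepsilon$ and $M$, there are $q_0$ and $K_0$ such that the following holds for fixed $K\ge K_0$ and large $p$. For every union of cells $W$ with $|W|\ge V$, there is an $s$-frame with at most $q_0$ vertices such that:

- each set $v_j+\{0,\dots,s-1\}^2$ lies in a cell of $W$;
- the core contains all but at most $\varepsilon V/4$ points of $W$.

*Proof.* Let $J$ be large in terms of $\varepsilon$ and $M$, put $q_0=J^2$, and let $K$ be large in terms of $J$. Divide $[0,L)^2$ into $J^2$ equal squares. Call a square *heavy* if it contains at least $L^2/J^3$ points of $W$. The other squares contain at most $L^2/J$ points of $W$ altogether.

In each heavy square, choose a uniform point $z_j$ of $W$, independently. With positive probability:

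(a) every nontrivial combination of the $z_j$ with coefficients $0,\pm1$ has supremum norm at least $K^{-1/2}L$;

(b) any three of the $z_j$ span a triangle of area at least $K^{-1/2}L^2$.

Indeed, each $z_j$ takes any given value with probability at most $J^3/L^2$, so (a) fails with probability $O_J(K^{-1})$. If (b) fails, then either two points are within $K^{-1/4}L$ of each other, or one is within $2K^{-1/4}L$ of the line through two others. This has probability $O_J(K^{-1/4})$.

All but $L^2/J$ points of $W$ are within $O(L/J)$ of the convex hull of the $z_j$. Since $|W|\ge V$ and $J$ is large, this hull is two-dimensional. Relabel its vertices $z_1,\dots,z_q$ in counterclockwise order.

Replace each $z_j$ by a point $v_j$ in the lower-left $s\times s$ square of its cell, so that cyclically consecutive differences are primitive. To see that this is possible, fix $v\in B$. The number of points $v'$ in such a square for which $v'-v$ is not primitive is at most
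$$\sum_{r\le L,\ r\text{ prime}}(s/r+1)^2\le0.46\,s^2+O(L\log L)<s^2/2 .$$
Choose the $v_j$ in turn. Each has at most two constraints, so a choice always remains.

Every point has moved by $O(L/K)$, so triangle areas have changed by $O(L^2/K)$. By (b), all orientations are preserved, and the $v_j$ are the successive vertices of a convex polygon $\Pi$. A nonempty proper sum of its edges is a nontrivial combination of the $v_j$ with coefficients $0,\pm1$. By (a), its norm is at least $K^{-1/2}L-J^2L/K>4s$. Thus $\Pi$ is an $s$-frame.

Finally, a point of $W$ that lies in a heavy square but outside the core is within $O(L/J)$ of $\partial\Pi$. This boundary has length at most $4L$. The core therefore misses $O(L^2/J)\le\varepsilon V/4$ points of $W$. ∎

### D. Two Maps: Counting Points

We now prove Theorem 4 for $k=2$. Take $q_0$ from Lemma 4, put $\theta=\min(\varepsilon/8,1/(10q_0))$, and take $K\ge\max(K_0,2M)$. Then $s^2\le V/4$ for large $p$.

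Let $Z\subset(\mathbb F_p^*)^2$ be the union of the zero sets of all nonzero polynomials supported in $\{0,\dots,s-1\}^2$ with integer coefficients in $(-H,H)$. By (4),
$$\Pr(a\in Z)\le(2H)^{s^2}\frac{2s}{p-1}\le p^{-3/4+o(1)}.\tag{6}$$
With high probability $a\notin Z$ and $c_2\ne0$, and we assume this.

Suppose that, for some $\xi\neq 0$, the union $W$ of the $\theta$-full cells has more than $(1+\varepsilon)V$ sites. Take the frame given by Lemma 4. Let $S$ be the set of resonant sites of $W$ in its core. Let $T$ be the set of $\beta\in\{0,\dots,s-1\}^2$ for which all the sites $v_j+\beta$ are resonant. Then
$$|S|\ge(1-\theta)|W|-\frac{\varepsilon V}4\ge\Big(1+\frac\varepsilon2\Big)V,\qquad|T|\ge s^2-q_0\theta m^2\ge\frac{V}{10K^2}.\tag{7}$$
Define
$$A(a)=\sum_{y\ne0}\ \prod_{\alpha\in S}\kappa(ya^\alpha)\prod_{\beta\in T}\kappa(ya^\beta G(a))\ \ge0 .$$
For $y=\xi c_2$ we have $\|ya^\beta G(a)\|\le q_0\delta$ on $T$. By (5), this single term gives
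$$A(a)\ge2^{-2L^2}=p^{-o(1)}.\tag{8}$$

Now fix any triple $(\Pi,S,T)$ in which $\Pi$ is an $s$-frame with $v_j+\{0,\dots,s-1\}^2\subset B$ for all $j$, $S$ lies in the core, $T\subset\{0,\dots,s-1\}^2$, and the size bounds in (7) hold. There are $p^{o(1)}$ such triples with at most $q_0$ vertices. We show that (8) is unlikely for each of them.

Let $C$ and $I$ be random polynomials supported on $T$ and $S$, whose coefficients are independent copies of $u$. Put $P=CG+I$, which has degree at most $2L$. Orthogonality gives $A(a)=p\Pr_{C,I}(P(a)=0)-1$. Hence
$$\mathbb E_a[\mathbf 1_{a\notin Z}A(a)]=p\Pr_{a,C,I}(a\notin Z,\ P(a)=0)-1+\Pr(a\in Z).\tag{9}$$
The first term on the right splits into three cases.

*Case I: $C\ne0$.* For $a\notin Z$ we have $C(a)\ne0$. By Lemma 3, $P(a)=0$ then forces $Q_0(a)=0$. An absolutely irreducible plane curve of degree $d$ over $\mathbb F_p$ has at most $p+1+(d-1)(d-2)\sqrt p$ rational points [15]. This case contributes at most
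$$\frac{p\,(p+1+4L^2\sqrt p)}{(p-1)^2}\le1+p^{-1/2+o(1)} .$$

*Case II: $C=0$ and $I\ne0$.* This contributes at most $H^{-|T|}\cdot2Lp/(p-1)\le p^{-1/(10K^2)+o(1)}$.

*Case III: $C=I=0$.* This contributes at most $pH^{-|S|}\le p^{-\varepsilon/2+o(1)}$.

Together with (6), these bounds show that (9) is at most $p^{-c}$ for some constant $c>0$. By Markov's inequality and a union bound over the triples, the probability that $a\notin Z$ and (8) holds for some triple is at most $p^{-c+o(1)}$. This completes the proof of Theorem 4. ∎

## V. Random Affine Maps

The upper bounds in Theorem 2 follow from Theorem 1. In this section, the lower bounds are derived from Theorem 4. Write $F(x)=\sum_\eta\widehat F(\eta)e(\eta x/p)$.

### A. Spectral Gap: The Constant $\mu_k$ Is Attained

The argument compares the eigenfunction with a Dirichlet problem on the resonant sites. This principle is familiar from the work of Donsker and Varadhan [16] and from Lifshitz tails for random magnetic fields [17].

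Fix $\varepsilon\in(0,1/4)$, put $M=1/\varepsilon$, and take $\theta$ from Theorem 4. The constant $K\ge K_0$ will be chosen large in terms of $\varepsilon$ and $\theta$. Assume the conclusion of Theorem 4.

*Step 1: Passing to frequencies.* Let $F\perp1$ attain $\gamma$, and let $f$ be the unit vector on $\mathbb F_p^*$ proportional to $|\widehat F|$. By Theorem 1, $\gamma=O(R^{-2})$. Since $|\widehat{F\circ g_i}(a_i\eta)|=|\widehat F(\eta)|$, the triangle inequality gives
$$\frac1{2k}\sum_i\sum_\eta(f(a_i\eta)-f(\eta))^2\le\gamma.\tag{10}$$
Translation by $c_i$ is a word of length four, so it moves $F$ by at most $4\sqrt{2k\gamma}\,\|F\|$. Therefore $\sum_\eta f(\eta)^2|e(\eta c_i/p)-1|^2\le32k\gamma$, and
$$\sum_{\eta\text{ not resonant}}f(\eta)^2=O(\gamma/\delta^2)=O((\log R)^{-2}).\tag{11}$$

*Step 2: Localization.* Put $\chi(\alpha)=\prod_i\sigma_L(\alpha_i+1)$ and $\varphi_\xi(\alpha)=\chi(\alpha)f(\xi a^\alpha)$. These functions are supported in $B$, and $\sum_{\xi\ne0}\|\varphi_\xi\|^2=1$. With $\mathcal E$ taken on $\mathbb Z^k$, (2) and (10) give
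$$\sum_{\xi\neq0}\mathcal E(\varphi_\xi)\le1-\rho_L(1-\gamma)\le\gamma+\frac{\pi^2}{2L^2}.$$
The total mass of the $\varphi_\xi^2$ on their non-resonant sites is the left side of (11). Average $R^2\mathcal E(\varphi_\xi)$ plus $\log R$ times the non-resonant mass over $\xi$. We find a $\xi$ for which $\varphi=\varphi_\xi/\|\varphi_\xi\|$ satisfies
$$R^2\mathcal E(\varphi)\le R^2\gamma+\frac{\pi^2\varepsilon^2}2+o(1)=O(1),\qquad\sum_{\alpha\text{ not resonant}}\varphi(\alpha)^2=o(1).\tag{12}$$

*Step 3: The volume of a level set.* Put $\tau=\varepsilon L^{-k/2}$ and $U=\{\varphi>\tau\}$.

Let $D$ be a cell that is not $\theta$-full, and let $D'$ be its set of non-resonant sites, so $|D'|\ge\theta m^k$. Let $E_D$ be the sum of the squared differences of $\varphi$ along the edges of $D$, and let $\bar\varphi$ be the mean of $\varphi$ on $D$. The Poincaré inequality on a cube gives $\sum_D(\varphi-\bar\varphi)^2\le m^2E_D$. It follows that $|D'|\bar\varphi^2\le2\sum_{D'}\varphi^2+2m^2E_D$, and hence
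$$\sum_D\varphi^2\le\frac3\theta\Big(m^2E_D+\sum_{D'}\varphi^2\Big).$$
By (12), the total mass of $\varphi^2$ on such cells is $O(M^2/(\theta K^2))+o(1)$. Dividing by $\tau^2$ shows that these cells contain at most $\varepsilon V$ sites of $U$, once $K$ is large. Theorem 4 now gives
$$|U|\le(1+2\varepsilon)V.\tag{13}$$

*Step 4: The Faber–Krahn inequality.* Let $\psi=(\varphi-2\tau)_+$. Then $\|\psi\|\ge1-2\varepsilon$ and $\mathcal E(\psi)\le\mathcal E(\varphi)$. Let $\Psi$ be the multilinear interpolation of $\psi$ to $\mathbb R^k$. Jensen's inequality on each unit cube, and comparison with $\psi(\lfloor x\rfloor)$, give respectively
$$\int|\nabla\Psi|^2\le2k\,\mathcal E(\varphi),\qquad\|\Psi\|_{L^2}\ge1-2\varepsilon-O(R^{-1}).$$

A unit cube on which $\Psi\not\equiv0$ has a vertex with $\varphi>2\tau$. Either its lowest corner is in $U$, or $\varphi$ changes by at least $\tau/k$ along one of its edges. The number of cubes of the second kind is $O(\mathcal E(\varphi)/\tau^2)=o(V)$. By (13), the set $\{\Psi>0\}$ has volume at most $(1+2\varepsilon+o(1))V$.

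The Faber–Krahn inequality [18] states that
$$\int|\nabla\Psi|^2\ge\Lambda_k\operatorname{vol}\{\Psi>0\}^{-2/k}\int\Psi^2 .$$
Combining it with (12), we obtain
$$R^2\gamma\ge\mu_k\frac{(1-2\varepsilon)^2}{(1+2\varepsilon)^{2/k}}-\frac{\pi^2\varepsilon^2}{2}-o(1).$$
Since $\varepsilon$ is arbitrary, the first assertion of Theorem 2 follows.

### B. Edge Expansion: The Order $1/R$ Is Attained

Cheeger's inequality gives only $h\ge\gamma/2$, so a separate argument is needed. Apply Theorem 4 with $\varepsilon=1/2$ and $M=2$. Since $L^k\ge4V$, at least half of the cells are not $\theta$-full. Thus, for every $\xi\ne0$, at least a fraction $\theta/2$ of the sites $\alpha\in B$ satisfy
$$\max_{2\le i\le k}\|\xi a^\alpha c_i\|>\delta\ge1/R.\tag{14}$$

Let $A$ attain $h$, and put $F=\mathbf 1_A-|A|/p$, so that $\|F\|^2\ge|A|/2$. A word $w$ of length $t$ in the $g_i^{\pm1}$ satisfies
$$\|F\circ w-F\|^2=|A\triangle wA|\le2kth|A| .$$
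Let $\alpha\in B$ and $0\le j<\lceil R\rceil$. Translation by $ja^\alpha c_i$ is the conjugate of the $j$th power of a commutator by $g_1^{\alpha_1}\cdots g_k^{\alpha_k}$. It is therefore a word of length $O(R)$. By Parseval's identity,
$$p\sum_{\xi\ne0}|\widehat F(\xi)|^2\,|e(j\xi a^\alpha c_i/p)-1|^2=O(Rh|A|).\tag{15}$$

If $\|z\|\ge1/R$, the average of $e(jz/p)$ over $0\le j<\lceil R\rceil$ has modulus at most $1/2$. The average of $|e(jz/p)-1|^2$ is then at least $1$. Average (15) over $j$ and $\alpha$, sum over $i$, and use (14). This gives $\frac\theta2\|F\|^2=O(Rh|A|)$, and hence $h\ge c/R$. The proof of Theorem 2 is complete. ∎

## VI. Higher Derived Length

Random cyclic covers of exponential degree are known to preserve expansion [19]. We need a version in which a small gap is preserved up to a factor close to one.

### A. Cyclic Covers

**Lemma 5.** For every $\varepsilon\in(0,1)$ there is $\gamma_0>0$ with the following property. Suppose that $g_1,\dots,g_k$ act on an $n$-point set $X$ with gap at least $\lambda$, where $0<\lambda\le\gamma_0$. Let $q$ be a prime with $1/\lambda\le q\le e^n$. Then there are labels $\nu(x,i)\in\mathbb Z/q\mathbb Z$ such that the permutations
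$$(x,z)\mapsto(g_ix,\ z+\nu(x,i))$$
have gap at least $(1-\varepsilon)\lambda$.

*Proof.* Choose the labels independently and uniformly, and decompose functions by their frequency $\xi$ in the variable $z$. The frequency $\xi=0$ gives the original graph.

Fix $\xi\ne0$. The phases $\vartheta(x,i)=\xi\nu(x,i)/q$ are independent and uniform among the multiples of $1/q$ modulo $1$. It suffices to show that, with probability at least $1-e^{-2n}$, no $f$ satisfies
$$\|f\|^2=n,\qquad\frac1{2k}\sum_{x,i}|f(g_ix)e(\vartheta(x,i))-f(x)|^2<(1-\varepsilon)\lambda n.\tag{16}$$
Constants below may depend on $\varepsilon$ and $k$.

Suppose that (16) holds, and put $\varphi=|f|$. Then $\mathcal E(\varphi)<(1-\varepsilon)\lambda n$, so the gap assumption forces the mean of $\varphi$ to exceed $\sqrt\varepsilon$. By the Paley–Zygmund inequality, $\varphi\ge\sqrt\varepsilon/2$ on at least $\varepsilon n/4$ points.

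By Cauchy–Schwarz, $\sum_{x,i}|\varphi(g_ix)-\varphi(x)|=O(\sqrt\lambda\,n)$. Hence, for some $\tau\in[\sqrt\varepsilon/4,\sqrt\varepsilon/2]$, the set $S=\{\varphi\ge\tau\}$ has $O(\sqrt\lambda\,n)$ boundary edges. It also has $|S|\ge\varepsilon n/4$.

Put $\Delta=1/\lceil\lambda^{-1/4}\rceil$, and round $\arg f/(2\pi)$ on $S$ to a multiple of $\Delta$. By (16), all but $O(\sqrt\lambda\,n)$ edges satisfy $|f(g_ix)e(\vartheta(x,i))-f(x)|\le\Delta$. Thus, on at least $k|S|-O(\sqrt\lambda\,n)$ edges inside $S$, the phase lies in an arc of length $O(\Delta)$ determined by the rounded arguments. Each such condition has probability $O(\Delta)$, since $q\ge1/\Delta$.

There are at most $2^{(k+1)n}$ choices of $S$ and of these edges, and $\Delta^{-|S|}$ choices of the rounded arguments. Since $k\ge2$, the total probability is at most
$$C^n\Delta^{\varepsilon n/4-O(\sqrt\lambda\,n)}.$$
This is less than $e^{-2n}$ when $\gamma_0$ is small. ∎

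### B. Proofs of Theorem 3 and Corollary 1

The upper bound in Theorem 3 is Theorem 1. For the lower bound, put $x=\log_{\ell-2}n$ and choose a prime $p\in[x,2x]$. Then $R_2(p)\sim R_\ell(n)$. By Theorem 2, there is an affine tuple on $n_2=p$ points with gap $(\mu_k+o(1))R_\ell(n)^{-2}$. Its group has derived length at most $2$.

Given a tuple on $n_j$ points, apply Lemma 5 with a prime $q\in[e^{n_j}/2,e^{n_j}]$. The condition $q\ge1/\lambda$ holds because $1/\lambda=O(\log p)$. The new group embeds in an extension of the old one by the abelian group $(\mathbb Z/q\mathbb Z)^{n_j}$. Its derived length is therefore larger by at most one, and it acts on $n_{j+1}\ge e^{n_j}$ points.

After $\ell-2$ steps there are at least $n$ points, and the gap has been multiplied by at least $(1-\varepsilon)^{\ell-2}$. Letting $\varepsilon\to0$ proves Theorem 3. ∎

The upper bound in Corollary 1 is given by the function constructed in Section III-B. For the lower bound, let $F$ be a unit vector on $S_\ell$ with support of size at most $v$. Use Lemma 1 to transport $|F|$ to a graph from Theorem 3 with $n=\lceil v\log v\rceil$. Since $R_\ell(n)\sim R_\ell(v)$, inequality (1) gives $\mathcal E(F)\ge(\mu_k-o(1))R_\ell(v)^{-2}$. ∎

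## VII. Conclusion

We determined the optimal spectral gap of $k$ affine permutations modulo a prime, including its leading constant, and the optimal order of their edge expansion. Almost all tuples attain both. Their gap is also asymptotically optimal among all metabelian permutation groups, and their cyclic covers are optimal in every higher derived length. This gives sharp forms of the theorems of Klawe and of Lubotzky and Weiss for Schreier graphs with a fixed number of generators.

The lower bounds are probabilistic. We have not found explicit optimal tuples or the leading constant of the edge expansion, and we have not proved matching lower bounds for composite moduli or for Cayley graphs.
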